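\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\ph}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Changes of variable in fractional Sobolev spaces]{Optimal distortion conditions for changes of variable in subcritical fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Composition with a homeomorphism $\ph$ of $\rn$, $n\ge2$, is considered in the fractional Sobolev spaces $W^{s,p}(\rn)$, $0<s<1$. For $1<sp<n$ it is shown that, unlike in the first-order case and in the case $sp=n$, boundedness of this operator cannot be characterized by a pointwise condition on $D\ph$. In particular, the distortion inequality $|D\ph|^{sp}\le K|J_\ph|$ is necessary but not sufficient. The optimal sufficient condition is determined, in Orlicz form and in rearrangement-invariant form. For instance, the inequality $1+|D\ph|^{sp}\log^\gamma(e+|D\ph|)\le K|J_\ph|$ guarantees boundedness if and only if $\gamma>p(1-s)$. The optimal condition for $sp<1$ is also found.
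\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which distortion inequalities for a homeomorphism $\ph:\rn\to\rn$ make the composition operator $C_\ph u=u\circ\ph$ bounded in a fractional Sobolev space. Given $s\in(0,1)$ and $p\in[1,\infty)$, the space $W^{s,p}(\rn)$ is built on the Gagliardo seminorm
\begin{equation}\label{seminorm}
[u]_{s,p}=\bigg(\int_{\rn}\int_{\rn}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\bigg)^{\frac1p}.
\end{equation}
We denote by $\|C_\ph\|_{s,p}$ the least constant $C\in[0,\infty]$ such that $[u\circ\ph]_{s,p}\le C[u]_{s,p}$ for every $u\in C_c^\infty(\rn)$. We call $\ph$ \emph{admissible} if this constant is finite.

The first-order problem has a classical solution. For $1<p<\infty$, the operator $C_\ph$ is bounded with respect to $\|\nabla u\|_{L^p}$ if and only if $\ph\in W^{1,p}_\loc$ and
\begin{equation}\label{first}
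|D\ph|^p\le K|J_\ph|\quad\text{a.e.}
\end{equation}
for some constant $K$. Here $J_\ph=\det D\ph$. This criterion is due to Vodop'yanov, Gol'dshtein, Gurov, Romanov and Ukhlov; see \cite{GGR,Uk} and the survey \cite{GU}.

The study of the fractional problem goes back to Vodop'yanov \cite{Vo} and to Bourdaud and Sickel \cite{BS,Bo}. The latter authors solved it on the real line for $sp\ne1$; see also \cite{IIT}. If $n\ge2$ and $sp=n$, the admissible maps are exactly the quasiconformal ones \cite{Vo,BS,KYZ,KKSS}. A related problem for $Q$-spaces is treated in \cite{KXZZ,LX}. In the subcritical regime $sp<n$, sharp results for quasiconformal $\ph$, with a loss of smoothness or integrability, are given in \cite{HK,OP}. For general maps one can interpolate between Lebesgue and first-order Sobolev spaces, in the manner of \cite{BS,OP}. This shows that the inequality $1+|D\ph|^{a}\le K|J_\ph|$ is sufficient when $a>\max\{sp,1\}$. On the other hand, the criterion \eqref{first}, the case $sp=n$, and the case of linear maps all point to the condition
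\begin{equation}\label{natural}
|D\ph|^{sp}\le K|J_\ph|\quad\text{a.e.}
\end{equation}
To our knowledge, the literature leaves open whether \eqref{natural}, or any other pointwise condition on $D\ph$, characterizes the admissible maps when $n\ge2$ and $1<sp<n$.

We answer this question in the negative, and we find the optimal substitute for \eqref{natural}. Let $1<sp<n$. There exist two locally bi-Lipschitz homeomorphisms satisfying \eqref{natural}, whose differentials have the same essential range, and exactly one of which is admissible (Theorem \ref{T:nopointwise}). Nevertheless, the inequality
\begin{equation}\label{Acond}
1+A(|D\ph|)\le K|J_\ph|\quad\text{a.e.},
\end{equation}
with $A$ non-decreasing, implies admissibility whenever
\begin{equation}\label{dini}
\int^\infty\bigg(\frac{t^{sp}}{A(t)}\bigg)^{\frac1{p(1-s)}}\frac{dt}t<\infty .
\end{equation}
Condition \eqref{dini} is also necessary for this implication if $A$ is regularly varying of index $sp$ (Theorem \ref{T:orlicz}).

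The sufficiency of \eqref{dini} follows from a stronger, scale invariant estimate. For $k\in\Z$, set
\begin{equation}\label{kappa}
\kappa_k(\ph)=\esssup\big\{|D\ph(x)|^s|J_\ph(x)|^{-\frac1p}:\ 2^k\le|D\ph(x)|<2^{k+1}\big\},
\end{equation}
with $\kappa_k(\ph)=0$ if the relevant set of points $x$ is null. Condition \eqref{natural} says that the sequence $\kappa(\ph)=\{\kappa_k(\ph)\}$ is bounded. We prove that
\begin{equation}\label{twosided}
c\,\|\kappa(\ph)\|_{\ell^\infty}\le\|C_\ph\|_{s,p}\le C\,\|\kappa(\ph)\|_{\ell^{1/(1-s)}},
\end{equation}
and that $\ell^{1/(1-s)}$ is the largest rearrangement-invariant space for which the upper bound holds (Theorem \ref{T:ri}). The two norms of $\kappa(\ph)$ in \eqref{twosided} coincide for $s=1$, in agreement with \eqref{first}.

The picture is different for $sp<1$. There, \eqref{Acond} implies admissibility if and only if $A$ grows at least linearly (Theorem \ref{T:small}). The borderline value $sp=1$ is not settled here. Let us also stress that our results concern conditions on $D\ph$. We do not give a necessary and sufficient condition for an individual map.

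The positive results come from a reduction to a one-dimensional Hardy type inequality along the images of lines. The counterexamples are made of nested frames, in the tradition of Ponomarev's construction \cite[Chapter 4]{HKbook}. The new feature is that the frames in the domain are thin layers around flat plates, while their images are not flat at all. Many scales of a function $u$ are thereby compressed into essentially one scale of $u\circ\ph$.

Section \ref{S:back} contains background material and the necessary conditions. The Hardy type inequality is proved in Section \ref{S:hardy}. The main results are stated and proved in the remaining sections: the optimal conditions for $1<sp<n$ in Section \ref{S:main}, the failure of pointwise criteria in Section \ref{S:nopointwise}, and the case $sp<1$ in Section \ref{S:small}.

\section{Sobolev homeomorphisms and fractional Sobolev spaces}\label{S:back}

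Throughout, $n\ge2$, $s\in(0,1)$, $p\in[1,\infty)$, and
\[
q=sp,\qquad r=\frac1{1-s}=\frac p{p-q}.
\]
Unless otherwise stated, a homeomorphism maps $\rn$ onto $\rn$, and the relations $\lesssim$ and $\approx$ hold up to constants depending on $n,s,p$. The operator norm of a matrix $M$ is denoted by $|M|$. If $M$ is invertible, a look at its singular values shows that
\begin{equation}\label{det}
|\det M|\ge|M|\,|M^{-1}|^{1-n}.
\end{equation}
A rearrangement-invariant sequence space is a Banach function space over $\Z$, with the counting measure, in which equimeasurable sequences have the same norm \cite[Chapter 2]{BSh}. Every such space is contained in $\ell^\infty$.

A non-decreasing function $A:[0,\infty)\to[0,\infty)$ will be called \emph{sufficient for $W^{s,p}(\rn)$} if every homeomorphism $\ph\in W^{1,1}_\loc$ which satisfies \eqref{Acond}, for some $K$, is admissible.

We shall use the area formula in the version of \cite{Ha}, and a characterization of Sobolev functions from \cite[Theorem 2]{Ng}; see also \cite{BN}.

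\begin{theoremA}
Let $\ph\in W^{1,1}_\loc$ be a homeomorphism. There is a Borel null set $N$ such that
\[
\int_Ef(\ph(x))\,|J_\ph(x)|\,dx=\int_{\ph(E\setminus N)}f(X)\,dX
\]
for every Borel set $E$ and every Borel function $f\ge0$.
\end{theoremA}

\begin{theoremB}
Let $1<q<\infty$ and $v\in L^q(\rn)$. If
\[
S=\sup_{\delta>0}\iint_{\{|v(x)-v(y)|>\delta\}}\frac{\delta^q}{|x-y|^{n+q}}\,dx\,dy<\infty,
\]
then $v\in W^{1,q}(\rn)$ and $\int_{\rn}|\nabla v|^q\,dx\le C(n,q)S$.
\end{theoremB}

The next proposition accounts for the term $1$ in \eqref{Acond}. It also shows that Sobolev regularity of $\ph$ is no restriction when $q>1$, and it gives the lower bound in \eqref{twosided}.

\begin{proposition}\label{P:nec}
Let $q<n$ and let $\ph$ be an admissible homeomorphism.

\noindent{\rm(i)} There is a constant $K$ such that $|\ph^{-1}(E)|\le K|E|$ for every Borel set $E$. If $\ph\in W^{1,1}_\loc$, then $1\le K|J_\ph|$ a.e.

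\noindent{\rm(ii)} If $q>1$, then $\ph\in W^{1,q}_\loc$ and $|D\ph|^q\lesssim\|C_\ph\|_{s,p}^p|J_\ph|$ a.e.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be a ball.

(i) Take $u\in C_c^\infty(2\mathcal B)$ with $u=1$ in $\mathcal B$ and $[u]_{s,p}^p\lesssim|\mathcal B|^{1-q/n}$. The Sobolev inequality $\|v\|_{L^{np/(n-q)}}\lesssim[v]_{s,p}$ holds for compactly supported $v$ \cite[Theorem 6.5]{DPV}. For $v=u\circ\ph$ it gives $|\ph^{-1}(\mathcal B)|\le K|\mathcal B|$. By covering, an inequality of this form holds for all Borel sets. Theorem A then yields $|E|\le K\int_E|J_\ph|\,dx$ for every Borel set $E$.

(ii) Let $f\in C_c^\infty(2\mathcal B)$ satisfy $|\nabla f|\lesssim1$ and agree in $\mathcal B$ with a coordinate function, up to an additive constant. For $\lambda>0$, set $u_\lambda=e^{i\lambda f}-1$. Then
\[
\|u_\lambda(\cdot+h)-u_\lambda\|_{L^p}^p\lesssim|\mathcal B|\min\{1,\lambda|h|\}^p,
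\]
whence $[u_\lambda]_{s,p}^p\lesssim\lambda^q|\mathcal B|$. Set $v=f\circ\ph$. Admissibility, applied to the real and imaginary parts of $u_\lambda$, gives
\[
[e^{i\lambda v}]_{s,p}^p\lesssim\|C_\ph\|_{s,p}^p\lambda^q|\mathcal B|.
\]
Average this inequality over $\lambda\in(1/\delta,2/\delta)$. If $|t|>\delta$, the average of $|e^{i\lambda t}-1|^p$ is bounded from below by a positive constant. Hence Theorem B applies to $v$, with $S\lesssim\|C_\ph\|_{s,p}^p|\mathcal B|$. Therefore $\ph\in W^{1,q}_\loc$, and
\[
\int_{\ph^{-1}(\mathcal B)}|D\ph|^q\,dx\lesssim\|C_\ph\|_{s,p}^p|\mathcal B|.
\]
Again, $\mathcal B$ can be replaced by any Borel set. The choice $\ph(E\setminus N)$, with $E$ arbitrary, and Theorem A yield the conclusion.
\end{proof}

\begin{remark}
Every assertion below on admissibility, or on its failure, also holds for the full norm $\|u\|_{L^p}+[u]_{s,p}$. Indeed, by Part (i) an admissible map acts boundedly in $L^p(\rn)$, and hence in the whole of $W^{s,p}(\rn)$ by density. Conversely, the trial functions in our counterexamples are supported in cubes of a fixed size, so that $\|u\|_{L^p}\lesssim[u]_{s,p}$ for them.
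\end{remark}

\section{A one-dimensional Hardy type inequality}\label{S:hardy}

Let $g\in L^1_\loc(\R)$ be bounded from below by a positive constant. For $x\in\R$ and $j\in\Z$, define $\rho_j(x)>0$ by
\begin{equation}\label{rho}
\int_x^{x+\rho_j(x)}g(z)\,dz=2^{-j}.
\end{equation}
Thus $\rho_j(x)$ is the time that a curve with speed $g$ needs to cover the length $2^{-j}$. We consider the following two situations.

\smallskip
\noindent{\bf Case I.} $q>1$ and $\Phi(t)=t^q\beta(t)^{q-p}$, where $\beta:(0,\infty)\to(0,\infty)$ satisfies
\begin{equation}\label{beta}
\sum_{k\in\Z}\beta(2^k)\le1,\qquad
\frac{\beta(t)}{\beta(t')}\le\max\Big\{\frac t{t'},\frac{t'}t\Big\}^{\alpha}\quad\text{for }t,t'>0,
\end{equation}
with $\alpha=\frac{q-1}{2(p-1)}$.

\noindent{\bf Case II.} $q<1$, $g\ge1$ and $\Phi(t)=t$.

\smallskip
In both cases $\Phi(t)/t$ is non-decreasing and $\Phi(2t)\lesssim\Phi(t)$. We set $\Phi(0)=0$.

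\begin{lemma}\label{L:hardy}
Let $f_j,F_j:\R\to[0,\infty)$, $j\in\Z$, be measurable functions such that $f_j(x)\le F_j(z)$ whenever $x\le z\le x+\rho_j(x)$. Then, in Case I and in Case II,
\begin{equation}\label{hardy}
\int_\R\int_0^\infty\bigg(\sum_{j:\,\rho_j(x)<t}f_j(x)\bigg)^p\frac{dt}{t^{1+q}}\,dx
\lesssim\sum_{j\in\Z}2^{jq}\int_\R F_j^p\,\Phi(g)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The inner integral.} Fix $x$ and omit it from the notation. For $m\in\Z$, let $\mathcal N_m=\{j:2^{m-1}<\rho_j\le2^m\}$ and $S_m=\sum_{j\in\mathcal N_m}f_j$. Suppose that $e_j$ are positive numbers such that
\begin{equation}\label{esum}
\sum_{j\in\mathcal N_m}e_j\lesssim1\quad\text{for every }m\in\Z.
\end{equation}
Young's inequality for sequences, followed by H\"older's inequality in each $\mathcal N_m$, gives
\begin{align}\label{inner}
\int_0^\infty\bigg(\sum_{j:\,\rho_j<t}f_j\bigg)^p\frac{dt}{t^{1+q}}
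&\lesssim\sum_m\bigg(\sum_{i\le m}2^{-(m-i)s}\,2^{-is}S_i\bigg)^p\\
&\lesssim\sum_m2^{-mq}S_m^p\lesssim\sum_jf_j^p\rho_j^{-q}e_j^{1-p}.\nonumber
\end{align}

\emph{Step 2. Choice of $e_j$.} In Case I, set $h_j=\rho_j-\rho_{j+1}>0$ and
\[
e_j=\frac{h_j}{\rho_j}+\beta\Big(\frac{2^{-j}}{h_j}\Big)^{1-\alpha}\Big(\frac{h_j}{\rho_j}\Big)^\alpha .
\]
Let us verify \eqref{esum}. The intervals $(\rho_{j+1},\rho_j]$, $j\in\mathcal N_m$, are disjoint subsets of $(0,2^m]$. Hence $\sum_{j\in\mathcal N_m}h_j\le2^m$, which takes care of the first term.

For the second term, let $\mathcal N_{m,k}$ be the set of those $j\in\mathcal N_m$ for which $2^k\le2^{-j}/h_j<2^{k+1}$, and let $H_k=\sum_{j\in\mathcal N_{m,k}}h_j$. Since $h_j\approx2^{-j-k}$ in $\mathcal N_{m,k}$, summing a geometric series gives $\sum_{j\in\mathcal N_{m,k}}h_j^\alpha\lesssim H_k^\alpha$. The sum of the second terms over $\mathcal N_m$ is thus at most a constant times
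\[
\sum_k\beta(2^k)^{1-\alpha}(2^{-m}H_k)^\alpha
\le\bigg(\sum_k\beta(2^k)\bigg)^{1-\alpha}\bigg(2^{-m}\sum_kH_k\bigg)^\alpha\le1 .
\]

In Case II, fix $\alpha>0$ such that $\bar q=q+\alpha(p-1)<1$, and set $e_j=(2^j\rho_j)^\alpha$. Since $g\ge1$, we have $2^{j+m}\approx2^j\rho_j\le1$ for $j\in\mathcal N_m$. Hence \eqref{esum} holds.

\emph{Step 3. Integration in $x$.} Fix $j$, and set $\delta=2^{-j-2}$ and $\tau(x)=\int_0^xg\,dz$. For $\nu\in\Z$, consider the intervals
\[
I=\tau^{-1}\big([\nu\delta,(\nu+1)\delta)\big),\qquad
I'=\tau^{-1}\big([(\nu+3)\delta,(\nu+4)\delta)\big),
\]
and let $d=|I'|$. If $x\in I$, then $I'\subset[x+\rho_{j+1}(x),x+\rho_j(x)]$. Consequently,
\begin{equation}\label{cell}
f_j(x)\le\inf_{I'}F_j,\qquad \rho_j(x)-\rho_{j+1}(x)\ge d,\qquad\rho_j(x)\ge\sup I-x .
\end{equation}
As $\nu$ varies, both the intervals $I$ and the intervals $I'$ partition $\R$. By \eqref{inner} and the first inequality in \eqref{cell}, it thus suffices to show that
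\begin{equation}\label{cellgoal}
\int_I\rho_j^{-q}e_j^{1-p}\,dx\lesssim2^{jq}\int_{I'}\Phi(g)\,dz .
\end{equation}

In Case II we have $|I|\le\delta$. By the last inequality in \eqref{cell}, the left-hand side of \eqref{cellgoal} is at most
\[
2^{jq}\int_0^\delta(2^jt)^{-\bar q}\,dt\lesssim2^{jq}\delta=2^{jq}\int_{I'}g\,dz .
\]

In Case I, set $b=\beta(2^{-j}/d)$. By \eqref{beta}, the function $h\mapsto\beta(2^{-j}/h)^{1-\alpha}h^\alpha$ is non-decreasing. Since $h_j\ge d$ in $I$,
\[
e_j\ge\max\Big\{\frac d{\rho_j},\,b^{1-\alpha}\Big(\frac d{\rho_j}\Big)^\alpha\Big\}
=\frac{b}{\min\{b\rho_j/d,\,(b\rho_j/d)^\alpha\}}\quad\text{in }I.
\]
By the last inequality in \eqref{cell}, the set $\{x\in I:\rho_j(x)\le2^m\}$ has measure at most $2^m$. Hence, with $v_m=2^mb/d$,
\begin{align*}
\int_I\rho_j^{-q}e_j^{1-p}\,dx
&\lesssim b^{1-p}\sum_m2^{m(1-q)}\min\{v_m,v_m^\alpha\}^{p-1}\\
&=d^{1-q}b^{q-p}\sum_m\min\big\{v_m^{p-q},v_m^{-(q-1)/2}\big\}\\
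&\lesssim d^{1-q}b^{q-p}=2^{jq}d\,\Phi(2^{-j}/d).
\end{align*}
Finally, let $\mu=\delta/(2d)=2^{-j}/(8d)$. The integral of $g$ over $I'\cap\{g\ge\mu\}$ is at least $\delta/2$. Since $\Phi(t)/t$ is non-decreasing,
\[
\int_{I'}\Phi(g)\,dz\ge\frac{\Phi(\mu)}\mu\,\frac\delta2=d\,\Phi(\mu)\gtrsim d\,\Phi(2^{-j}/d).
\]
Inequality \eqref{cellgoal} follows.
\end{proof}

We now apply Lemma \ref{L:hardy} on lines, after a standard telescoping argument over balls.

\begin{proposition}\label{P:suff}
Let $\ph\in W^{1,1}_\loc$ be a homeomorphism. Assume either that $q>1$ and $\Phi(|D\ph|)\le K|J_\ph|$ a.e., with $\Phi$ as in Case I, or that $q<1$ and $1+|D\ph|\le K|J_\ph|$ a.e. Then $\|C_\ph\|_{s,p}^p\lesssim K$.
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty(\rn)$. Denote by $o_j(X)$ the mean value of $|u(Z)-u(Z')|$ over all pairs $Z,Z'$ in the ball $B(X,3\cdot2^{-j})$. Define $O_j(X)$ in the same way with the ball $B(X,4\cdot2^{-j})$. Then
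\begin{equation}\label{oO}
o_j(X)\le C_nO_j(Y)\quad\text{if }|X-Y|\le2^{-j}.
\end{equation}
By Jensen's inequality and Fubini's theorem,
\begin{align}\label{Osum}
\sum_j2^{jq}\int_{\rn}O_j^p\,dX
&\lesssim\sum_j2^{j(n+q)}\iint_{\{|Z-Z'|<8\cdot2^{-j}\}}|u(Z)-u(Z')|^p\,dZ\,dZ'\\
&\lesssim[u]_{s,p}^p.\nonumber
\end{align}
Suppose that $2^{-i}<|X-Y|\le2^{1-i}$. Comparing the means of $u$ over the balls $B(X,2^{-j})$ and $B(Y,2^{-j})$, $j\ge i$, we obtain
\[
|u(X)-u(Y)|\lesssim\sum_{j\ge i}\big(o_j(X)+o_j(Y)\big).
\]
By symmetry and polar coordinates,
\begin{equation}\label{polar}
[u\circ\ph]_{s,p}^p\lesssim\int_{\mathbb S^{n-1}}\int_{\rn}\int_0^\infty
\bigg(\sum_{j:\,2^{-j}<|\ph(x+t\theta)-\ph(x)|}o_j(\ph(x))\bigg)^p\frac{dt}{t^{1+q}}\,dx\,d\theta .
\end{equation}
By monotone convergence, it is enough to bound the right-hand side with the sum restricted to $|j|\le j_0$, uniformly in $j_0$.

Fix $\theta$ and $\eta>0$, with $\eta=1$ if $q<1$. On almost every line parallel to $\theta$, the function $g=\max\{|D\ph|,\eta\}$ is locally integrable, and $\ph$ is locally absolutely continuous with speed at most $g$. On such a line, the inequality $2^{-j}<|\ph(x+t\theta)-\ph(x)|$ implies that $\rho_j(x)<t$. By \eqref{oO}, Lemma \ref{L:hardy} applies to $f_j=o_j\circ\ph$ and $F_j=C_nO_j\circ\ph$. Integrating over all lines, we bound the restricted right-hand side of \eqref{polar} by a constant times
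\[
\sum_{|j|\le j_0}2^{jq}\int_{\rn}O_j(\ph(x))^p\big(\Phi(|D\ph(x)|)+\Phi(\eta)\big)\,dx .
\]
The functions $O_j\circ\ph$ are bounded and compactly supported. If $q>1$, we may thus let $\eta\to0$. In either case, the last factor can then be replaced by $K|J_\ph|$. Theorem A and \eqref{Osum} complete the proof.
\end{proof}

\section{Optimal distortion conditions: case $1<sp<n$}\label{S:main}

The optimal condition of the form \eqref{Acond} is the subject of our first theorem.

\begin{theorem}{\rm\bf[Optimal Orlicz condition]}\label{T:orlicz}
Let $1<sp<n$ and let $A:[0,\infty)\to[0,\infty)$ be non-decreasing. If \eqref{dini} holds, then $A$ is sufficient for $W^{s,p}(\rn)$. Conversely, assume that
\begin{equation}\label{regvar}
\lim_{t\to\infty}\frac{A(\lambda t)}{A(t)}=\lambda^{sp}\quad\text{for every }\lambda>0,
\end{equation}
and that \eqref{dini} fails. Then there exists a locally bi-Lipschitz homeomorphism which satisfies \eqref{Acond} and is not admissible.
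\end{theorem}

The next result is stronger on the positive side, and is optimal in a different class of conditions.

\begin{theorem}{\rm\bf[Optimal rearrangement-invariant condition]}\label{T:ri}
Let $1<sp<n$. There exists a constant $C=C(n,s,p)$ such that
\begin{equation}\label{main}
\|C_\ph\|_{s,p}\le C\bigg(\sum_{k\in\Z}\kappa_k(\ph)^{\frac1{1-s}}\bigg)^{1-s}
\end{equation}
for every homeomorphism $\ph\in W^{1,1}_\loc$. Moreover, if $\mathcal X$ is a rearrangement-invariant sequence space which is not contained in $\ell^{1/(1-s)}$, then there exists a locally bi-Lipschitz homeomorphism $\ph$ with $\kappa(\ph)\in\mathcal X$ which is not admissible.
\end{theorem}

\begin{example}
Let $1<sp<n$, and let $A(t)=t^{sp}(\log t)^\gamma(\log\log t)^{\gamma'}$ for large $t$. By Theorem \ref{T:orlicz}, $A$ is sufficient for $W^{s,p}(\rn)$ if and only if
\[
\gamma>p(1-s),\qquad\text{or}\qquad\gamma=p(1-s)\ \text{ and }\ \gamma'>p(1-s).
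\]
The choice $\gamma=\gamma'=0$ shows that \eqref{natural} does not imply admissibility. For the spaces $H^s=W^{s,2}$ with $\frac12<s<1$, the threshold is $2-2s$ in every dimension $n\ge2$.

Now fix $q\in(1,n)$ and $0<s_1<s_2<1$. For $p=q/s$, the threshold $q(1/s-1)$ is strictly decreasing in $s$. Hence there exists a homeomorphism which is admissible for $W^{s_2,q/s_2}(\rn)$ and not for $W^{s_1,q/s_1}(\rn)$. This cannot happen for $q=n$, where the admissible maps are the quasiconformal ones for every $s$.
\end{example}

Both optimality assertions rest on the following construction.

\begin{proposition}\label{P:bad}
Let $1<q<n$. There exists $\varepsilon=\varepsilon(n,s,p)>0$ with the following property. Assume that $\omega:(0,\infty)\to(0,1]$ satisfies
\begin{equation}\label{omega}
\frac{\omega(t)}{\omega(t')}\le C_0\max\Big\{\frac t{t'},\frac{t'}t\Big\}^\varepsilon\quad\text{for }t,t'>0,
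\qquad\sum_{k\ge0}\omega(2^k)^r=\infty,
\end{equation}
for some constant $C_0$. Set $\Psi(t)=t^{q-1}\omega(t)^{-p}$. Then there exist a constant $K$ and a locally bi-Lipschitz homeomorphism $\ph$, equal to the identity in $\{x_1\le0\}$, which is not admissible and satisfies
\begin{equation}\label{badprop}
J_\ph>0,\qquad|(D\ph)^{-1}|\le K,\qquad\Psi(|D\ph|)\,|(D\ph)^{-1}|^{n-1}\le K\quad\text{a.e.}
\end{equation}
In particular, by \eqref{det},
\begin{equation}\label{badprop2}
J_\ph\ge K^{-n}\qquad\text{and}\qquad|D\ph|^q\le K\omega(|D\ph|)^pJ_\ph\quad\text{a.e.}
\end{equation}
\end{proposition}

Two elementary maps will serve as building blocks. For $a\in(0,\infty)^n$, set $\Pi(a)=\prod_{i=1}^n[-a_i,a_i]$. For $\varrho>0$, set $Q(\varrho)=[-\varrho,\varrho]^n$. By the \emph{diagonal map} of $\Pi(a)$ onto $\Pi(c)$ we mean $x\mapsto(c_ix_i/a_i)_i$.

\begin{lemma}\label{L:frame}
{\rm(i)} Let $a,a',c,c'\in(0,\infty)^n$, let $h,\ell,L>0$ and let $\Lambda\ge1$. Assume that, for every $i$,
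\[
h\le a_i'-a_i\le\Lambda h,\qquad a_i'\le\Lambda L,\qquad
\frac\ell\Lambda\le\min\{c_i,\,c_i'-c_i\},\qquad c_i'\le\Lambda\ell .
\]
Then there is a bi-Lipschitz map $f$ of the closure of $\Pi(a')\setminus\Pi(a)$ onto the closure of $\Pi(c')\setminus\Pi(c)$, which agrees with the diagonal maps on $\partial\Pi(a)$ and $\partial\Pi(a')$, and satisfies
\[
J_f>0,\qquad|Df|\le\frac{C\ell}{\min\{h,a_1,\dots,a_n\}},\qquad|(Df)^{-1}|\le\frac{CL}\ell\quad\text{a.e.},
\]
where $C=C(n,\Lambda)$.

\noindent{\rm(ii)} Let $\varrho,\lambda>0$. There is a bi-Lipschitz map $f$ of the closure of $\rn\setminus Q(\varrho)$ onto the closure of $\rn\setminus Q(\lambda\varrho)$, with $f(x)=\lambda x$ on $\partial Q(\varrho)$ and $f(x)=x$ near infinity. At almost every point, $J_f>0$, and all singular values of $Df$ are comparable, up to dimensional constants, to one number between $1$ and $\lambda$.
\end{lemma}

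\begin{proof}
(i) Set $\dot a_i=a_i'-a_i$ and $a_i(t)=a_i+t\dot a_i$, and likewise for $c$. Every point of the first frame has a unique representation $x=(a_i(t)\xi_i)_i$ with $t\in[0,1]$ and $\xi\in\partial Q(1)$. Define $f(x)=(c_i(t)\xi_i)_i$. In the convex sector where $\xi_k=\pm1$, we have $t=(|x_k|-a_k)/\dot a_k$. There, the only entries of $Df$ which may be non-zero are
\[
\partial_kf_k=\frac{\dot c_k}{\dot a_k},\qquad
\partial_if_i=\frac{c_i(t)}{a_i(t)},\qquad
\partial_kf_i=\pm\frac{\xi_i}{\dot a_k}\Big(\dot c_i-\frac{c_i(t)\dot a_i}{a_i(t)}\Big)\qquad(i\ne k).
\]
This gives $J_f>0$ and the bound for $|Df|$. The inverse of $f$ has the same form, with the roles of $a$ and $c$ exchanged. The same formulas then give the bound for $|(Df)^{-1}|$.

(ii) Let $\varrho_1=\varrho\max\{\lambda,1/\lambda\}^2$ and $|x|_\infty=\max_i|x_i|$. Set $f(x)=(|x|_\infty/\varrho_1)^{\mp1/2}x$ for $\varrho\le|x|_\infty\le\varrho_1$, with the minus sign if $\lambda\ge1$ and the plus sign otherwise. Set $f(x)=x$ for $|x|_\infty\ge\varrho_1$.
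\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bad}]
In this proof, implicit constants may also depend on $\omega$. They do not depend on the parameter $B$ introduced below.

\emph{Step 1. Parameters.} Take $p\varepsilon\le\min\{q-1,n-q\}$. Then \eqref{omega} implies that
\begin{equation}\label{Psi}
\Psi(t)\lesssim\Psi(t')\quad\text{if }t\lesssim t',\qquad
\Psi(t)\lesssim t^{n-1}\quad\text{if }t\gtrsim1 .
\end{equation}
Given $R>1$, define for $k\ge0$
\begin{equation}\label{param}
\beta_k=\omega(R^k)^r,\qquad\ell_k=R^k\beta_k,\qquad
y_k=\big(\ell_k^{n-q}\beta_k^{p-1}\big)^{\frac1{n-1}} .
\end{equation}
Then $\beta_k\le1$ and, by \eqref{omega}, $\sum_k\beta_k=\infty$. Moreover,
\begin{equation}\label{ykey}
(y_k/\ell_k)^{n-1}=R^{k(1-q)}\beta_k^{p-q}=1/\Psi(R^k).
\end{equation}
The ratio $\beta_{k+1}/\beta_k$ lies between $(C_0R^\varepsilon)^{-r}$ and $(C_0R^\varepsilon)^r$. Up to fixed powers of this ratio, $\ell_{k+1}/\ell_k$ equals $R$ and $y_{k+1}/y_k$ equals $R^{(n-q)/(n-1)}$. Since $0<\frac{n-q}{n-1}<1$, we can first fix $\varepsilon=\varepsilon(n,s,p)$ small, and then $R$ large, so that
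\[
2\le\frac{y_{k+1}}{y_k}\le\frac14\,\frac{\ell_{k+1}}{\ell_k}\qquad\text{and}\qquad
\frac{\ell_{k+1}}{\ell_k}\le R^2\qquad\text{for }k\ge0.
\]
Let $L_k$ be the integer power of $2$ with $y_k/2<L_k\le y_k$. Then $m_k=L_{k+1}/L_k$ is an integer, and
\begin{equation}\label{mk}
m_k\ge2,\qquad m_k\ell_k\le\ell_{k+1}/2 .
\end{equation}
In particular, $L_k\to\infty$ and $L_k/\ell_k\to0$.

Let $B\ge1$. Choose $k_0$ such that $L_k\ge3B$ and $2L_k\le\ell_k$ for $k\ge k_0$. Then choose $k_1>k_0$ such that
\[
B\le\sum_{k_0<k\le k_1}\beta_k\le2B .
\]
Define $P_{k_0}=L_{k_0}$, $H_{k_0}=B$, and
\[
P_{k+1}=m_kP_k+\beta_{k+1},\qquad H_{k+1}=H_k+\beta_{k+1}\qquad\text{for }k_0\le k<k_1 .
\]
Since $P_{k+1}/L_{k+1}=P_k/L_k+\beta_{k+1}/L_{k+1}$, we have
\begin{equation}\label{sizes}
B\le H_k\le3B\le L_k\le P_k\le2L_k\le\ell_k\qquad\text{for }k_0\le k\le k_1 .
\end{equation}

\emph{Step 2. The map $\ph_B$.} Consider the plates $S_k=\Pi(P_k,\dots,P_k,H_k)$. We construct bi-Lipschitz maps $f_k$ of $S_k$ onto $Q(\ell_k)$ which agree with the diagonal map on $\partial S_k$.

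Let $f_{k_0}$ be the diagonal map. Suppose that $f_k$ is given. The box $\Pi(m_kP_k,\dots,m_kP_k,H_k)$ is the union of $m_k^{n-1}$ translates of $S_k$. The box $\Pi(m_k\ell_k,\dots,m_k\ell_k,\ell_k)$ is the union of as many translates of $Q(\ell_k)$. Map each translate of $S_k$ onto the corresponding cube by a translated copy of $f_k$. These copies fit together, since on the boundary of each translate they agree with the diagonal map between the two boxes. Extend the resulting map to $S_{k+1}$ by Lemma \ref{L:frame}(i), with $h=\beta_{k+1}$, $\ell=\ell_{k+1}$ and $L=L_{k+1}$. By \eqref{mk} and \eqref{sizes}, the assumptions of the lemma hold with $\Lambda$ depending only on $R$. This defines $f_{k+1}$.

Next, extend $f_{k_1}$ to a map of $Q(2P_{k_1})$ onto $Q(2\ell_{k_1})$ by Lemma \ref{L:frame}(i), with $h=P_{k_1}$, $\ell=\ell_{k_1}$ and $L=L_{k_1}$. Finally, extend it to $\rn$ by Lemma \ref{L:frame}(ii), with $\lambda=\ell_{k_1}/P_{k_1}\ge1$. We obtain a bi-Lipschitz homeomorphism $\ph_B$ with positive Jacobian, which is the identity outside a cube.

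Almost every point of $Q(2P_{k_1})$ lies in a translate of $S_{k_0}$ or in one of the frames. Since $\beta_k\le1\le B$, at such a point there is an index $k\in[k_0,k_1]$ for which
\[
|D\ph_B|\lesssim\ell_k/\beta_k=R^k,\qquad|(D\ph_B)^{-1}|\lesssim L_k/\ell_k\le1 .
\]
By \eqref{Psi} and \eqref{ykey}, the inequalities \eqref{badprop} hold there with $K$ independent of $B$. Outside $Q(2P_{k_1})$, all singular values of $D\ph_B$ are comparable to one number, which is at least $1$. There, \eqref{badprop} follows from the second inequality in \eqref{Psi}.

\emph{Step 3. A trial function.} Set $L=L_{k_1}$. For $k_0\le k\le k_1$, the construction places $N_k=(L/L_k)^{n-1}$ translates of $Q(\ell_k)$, with disjoint interiors, inside $Q(\ell_{k_1})$. Call them the cubes of level $k$. Fix a smooth function $\chi$, supported in the interior of $Q(1)$, with $\chi=1$ in $Q(1/2)$. Let $\chi_k(X)$ be the sum of $\chi((X-Z)/\ell_k)$ over the centers $Z$ of the cubes of level $k$. By \eqref{mk}, $\chi_k=1$ on every cube of a lower level. Define
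\[
u_B=\sum_{k_0<k\le k_1}\beta_k\chi_k .
\]
We have $\|\chi_k(\cdot+h)-\chi_k\|_{L^p}\lesssim\min\{1,|h|/\ell_k\}(N_k\ell_k^n)^{1/p}$ for $h\in\rn$. Hence
\[
\frac{\|u_B(\cdot+h)-u_B\|_{L^p}}{|h|^s}\lesssim
\sum_{k_0<k\le k_1}\beta_k(N_k\ell_k^{n-q})^{\frac1p}
\min\Big\{\Big(\frac{\ell_k}{|h|}\Big)^s,\Big(\frac{|h|}{\ell_k}\Big)^{1-s}\Big\}.
\]
The last factor has a bounded integral with respect to $|h|^{-n}dh$. It also has a bounded sum over $k$, because $\ell_{k+1}\ge2\ell_k$. H\"older's inequality and \eqref{param} therefore give
\begin{equation}\label{upper}
[u_B]_{s,p}^p\lesssim\sum_{k_0<k\le k_1}\beta_k^pN_k\ell_k^{n-q}
=\sum_{k_0<k\le k_1}\beta_kN_ky_k^{n-1}\lesssim L^{n-1}B .
\end{equation}
On the other hand, $u_B\circ\ph_B\ge B$ on the $N_{k_0}$ translates of $S_{k_0}$. Their union lies in $\{|x_n|\le B\}$ and has measure $2^nL^{n-1}B$. Moreover, $u_B\circ\ph_B$ vanishes outside $S_{k_1}$, and in particular in $\{|x_n|>3B\}$. If $|x_n|\le B$, then $\int_{\{|y_n|>3B\}}|x-y|^{-n-q}\,dy\gtrsim B^{-q}$. Thus, by \eqref{upper},
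\begin{equation}\label{ratio}
[u_B\circ\ph_B]_{s,p}^p\gtrsim B^p\cdot L^{n-1}B\cdot B^{-q}\gtrsim B^{p-q}[u_B]_{s,p}^p .
\end{equation}

\emph{Step 4. Conclusion.} Conjugating $\ph_B$ by a dilation and a translation, and transforming $u_B$ accordingly, preserves \eqref{badprop} and \eqref{ratio}. For $B=1,2,\dots$ we may thus assume that $\ph_B$ is the identity, and $u_B$ vanishes, outside the unit cube centered at $(4B,0,\dots,0)$. Let $\ph$ agree with $\ph_B$ in this cube, for every $B$, and with the identity elsewhere. Then $\ph$ is locally bi-Lipschitz and satisfies \eqref{badprop}. Since $u_B\circ\ph=u_B\circ\ph_B$ and $p>q$, inequality \eqref{ratio} shows that $\ph$ is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ri}]
Set $S=\sum_k\kappa_k(\ph)^r$. We may assume that $S<\infty$. Also, $S>0$ since $\ph$ is not constant. With $\alpha$ as in \eqref{beta}, define
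\[
\beta(t)=\frac cS\sum_{k\in\Z}\kappa_k(\ph)^r\min\Big\{\frac t{2^k},\frac{2^k}t\Big\}^\alpha,
\qquad\text{where}\quad\frac1c=\sum_{i\in\Z}2^{-\alpha|i|}.
\]
This function satisfies \eqref{beta}. If $2^k\le t<2^{k+1}$, then $\kappa_k(\ph)^r\lesssim S\beta(t)$, that is, $\kappa_k(\ph)^p\lesssim(S\beta(t))^{p-q}$. By the definition \eqref{kappa}, the function $\Phi(t)=t^q\beta(t)^{q-p}$ thus satisfies
\[
\Phi(|D\ph|)\lesssim S^{p-q}|J_\ph|\quad\text{a.e.}
\]
Proposition \ref{P:suff} gives $\|C_\ph\|_{s,p}^p\lesssim S^{p-q}$, which is \eqref{main}.

Now let $\{z_k\}\in\mathcal X\setminus\ell^r$. We may assume that $0\le z_k\le1$ and, after a reflection of $\Z$, that $\sum_{k\ge0}z_k^r=\infty$. The function
\[
\omega(t)=\sup_{k\in\Z}z_k\min\Big\{\frac t{2^k},\frac{2^k}t\Big\}^\varepsilon
\]
satisfies \eqref{omega}. Let $\ph$ be the non-admissible map provided by Proposition \ref{P:bad}. By \eqref{badprop2}, there is a constant $C$ such that
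\[
\kappa_k(\ph)\le C\omega(2^k)\le C\sum_{i\in\Z}2^{-\varepsilon|i|}z_{k+i}\quad\text{for }k\in\Z.
\]
Shifts are isometries of $\mathcal X$. Hence $\kappa(\ph)\in\mathcal X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orlicz}]
Inequality \eqref{Acond} implies that
\[
\kappa_k(\ph)^r\le\bigg(\frac{K2^{(k+1)q}}{1+A(2^k)}\bigg)^{\frac1{p-q}}.
\]
The sum of these terms over $k\le0$ is finite. So is the sum over $k>0$ if \eqref{dini} holds, because $A(t)\le A(2^k)$ for $2^{k-1}\le t\le2^k$. The first assertion thus follows from \eqref{main}.

Assume now that \eqref{regvar} holds and \eqref{dini} fails. Set
\[
\omega(t)=\min\big\{1,(t^q/A(t))^{1/p}\big\}\quad\text{for }t\ge t_0,\qquad
\omega(t)=\omega(t_0)\quad\text{for }t<t_0.
\]
This function is slowly varying at infinity. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, the first condition in \eqref{omega} holds if $t_0$ is large. The second condition is then equivalent to $\int^\infty\omega(t)^r\,dt/t=\infty$. If $\omega(t)=1$ for arbitrarily large $t$, this divergence follows from the first condition. Otherwise, $\omega(t)^r=(t^q/A(t))^{1/(p-q)}$ for large $t$, and it follows from the failure of \eqref{dini}.

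Let $\ph$ be the map provided by Proposition \ref{P:bad}. Since $A(t)\le A(t_0)+t^q\omega(t)^{-p}$ for $t>0$, the inequalities \eqref{badprop2} imply \eqref{Acond}.
\end{proof}

\section{Failure of pointwise criteria}\label{S:nopointwise}

The gap between the two bounds in \eqref{twosided} cannot be closed by taking finer pointwise information on $D\ph$ into account. Recall that the essential range of $D\ph$ consists of the matrices $M$ such that $\{x:|D\ph(x)-M|<\eta\}$ has positive measure for every $\eta>0$.

\begin{theorem}{\rm\bf[Non-existence of a pointwise characterization]}\label{T:nopointwise}
Let $1<sp<n$. There exist locally bi-Lipschitz homeomorphisms $\ph$ and $\psi$, both satisfying \eqref{natural}, such that $D\ph$ and $D\psi$ have the same essential range, $\ph$ is admissible, and $\psi$ is not.

In particular, there is no lower semicontinuous function $F:\R^{n\times n}\to[0,\infty]$ such that admissibility of a locally bi-Lipschitz homeomorphism $f$ is equivalent to $\esssup F(Df)<\infty$.
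\end{theorem}

\begin{proof}
Let $\psi_0$ be the map provided by Proposition \ref{P:bad} for $\omega\equiv1$. For some $K$, its differential belongs a.e.\ to the set
\[
\mathcal K=\big\{M:\ \det M>0,\ \ |M^{-1}|\le K,\ \ |M|^{q-1}|M^{-1}|^{n-1}\le K\big\}.
\]
In this proof, implicit constants may also depend on $K$.

\emph{Step 1.} We claim that, for every $M\in\mathcal K$, there is a bi-Lipschitz homeomorphism $\ph_M$, equal to the identity outside a cube, such that $D\ph_M=M$ in a non-empty open set and $\|\kappa(\ph_M)\|_{\ell^r}\lesssim1$.

Suppose first that $M$ is diagonal, with entries $\sigma_1\ge\dots\ge\sigma_n>0$. Then $\sigma_n\gtrsim1$ and $\sigma_1^{q-1}\lesssim\sigma_n^{n-1}$. Set $\ph_M(x)=Mx$ in the box $\Pi(1/\sigma_1,\dots,1/\sigma_n)$, whose image is $Q(1)$. Extend $\ph_M$ to a map of $Q(2/\sigma_n)$ onto $Q(2)$ by Lemma \ref{L:frame}(i), with $h=L=1/\sigma_n$ and $\ell=1$. Then extend it to $\rn$ by Lemma \ref{L:frame}(ii), with $\lambda=\sigma_n$.

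Write $t=|D\ph_M|$. In $Q(2/\sigma_n)$ we have $t\lesssim\sigma_1$ and $|(D\ph_M)^{-1}|\lesssim1/\sigma_n$. Hence, by \eqref{det},
\[
\frac{t^q}{J_{\ph_M}}\lesssim t^{q-1}\sigma_n^{1-n}\lesssim\Big(\frac t{\sigma_1}\Big)^{q-1}.
\]
Outside this cube, $t\gtrsim1$ and $t^q/J_{\ph_M}\lesssim t^{q-n}$. Therefore
\[
\sum_k\kappa_k(\ph_M)^r\lesssim
\sum_{2^k\lesssim\sigma_1}\Big(\frac{2^k}{\sigma_1}\Big)^{\frac{q-1}{p-q}}
+\sum_{2^k\gtrsim1}2^{-k\frac{n-q}{p-q}}\lesssim1 .
\]

In general, $M=U\Sigma V$ with $U,V\in SO(n)$ and $\Sigma\in\mathcal K$ diagonal as above. The map $x\mapsto U\ph_\Sigma(Vx)$ agrees with the rotation $UV$ for $|x|\ge\varrho$, if $\varrho$ is large. Let $O:[1,\infty)\to SO(n)$ be a path, with Lipschitz constant depending only on $n$, such that $O(1)=UV$ and $O(t)=I$ for $t\ge2$. Redefine the map as $O(|x|/\varrho)x$ for $|x|\ge\varrho$. There, all singular values of its differential are comparable to $1$. The claim follows.

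\emph{Step 2.} Let $\{M_m\}_{m\ge1}$ be dense in $\mathcal K$, and let $Q_m$ be the unit cube centered at $(-4m,0,\dots,0)$. Conjugating $\ph_{M_m}$ by a dilation and a translation, we obtain a map $\ph_m$ which is the identity outside $Q_m$. By Step 1 and Theorem \ref{T:ri}, $\|C_{\ph_m}\|_{s,p}\lesssim1$. Let $\ph$ agree with $\ph_m$ in $Q_m$, for every $m$, and with the identity elsewhere. By Step 1, $\ph$ satisfies \eqref{natural}. We show that it is admissible.

Let $u\in C_c^\infty(\rn)$, and let $c_m$ be its mean value over $3Q_m$. Let $\zeta_m\in C_c^\infty(2Q_m)$ be translates of a fixed function, with $\zeta_m=1$ in $Q_m$. Set $u_m=\zeta_m(u-c_m)$ and
\[
E_m=\int_{3Q_m}\int_{3Q_m}\frac{|u(x)-u(y)|^p}{|x-y|^{n+q}}\,dx\,dy .
\]
The Lipschitz continuity of $\zeta_m$ and Jensen's inequality give
\[
[u_m]_{s,p}^p\lesssim E_m+\int_{3Q_m}|u-c_m|^p\,dx\lesssim E_m .
\]
The functions $v_m=u_m\circ\ph_m-u_m$ vanish outside $Q_m$, and $u\circ\ph-u=\sum_mv_m$. For each pair $x,y$, at most two of the differences $v_m(x)-v_m(y)$ are non-zero. Since the cubes $3Q_m$ are disjoint,
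\[
[u\circ\ph-u]_{s,p}^p\le2^{p-1}\sum_m[v_m]_{s,p}^p\lesssim\sum_m[u_m]_{s,p}^p
\lesssim\sum_mE_m\le[u]_{s,p}^p .
\]

\emph{Step 3.} Set $\psi=\ph$ in $\{x_1\le0\}$ and $\psi=\psi_0$ in $\{x_1\ge0\}$. This is a locally bi-Lipschitz homeomorphism satisfying \eqref{natural}. The trial functions $u_B$ from the proof of Proposition \ref{P:bad} are supported in $\{x_1>0\}$. Hence $u_B\circ\psi=u_B\circ\psi_0$, and $\psi$ is not admissible.

The essential range of $D\ph$ is closed and contains every $M_m$. It thus contains the essential range of $D\psi_0$, and so coincides with that of $D\psi$. Finally, if $F$ is lower semicontinuous, then $\esssup F(Df)$ is the supremum of $F$ over the essential range of $Df$. This proves the last assertion.
\end{proof}

\section{Optimal distortion conditions: case $sp<1$}\label{S:small}

In this range the optimal condition does not depend on $s$ and $p$, and no regularity of $A$ is needed for the converse. In particular, \eqref{natural} again fails to imply admissibility.

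\begin{theorem}{\rm\bf[Optimal condition for $sp<1$]}\label{T:small}
Let $sp<1$. A non-decreasing function $A:[0,\infty)\to[0,\infty)$ is sufficient for $W^{s,p}(\rn)$ if and only if
\begin{equation}\label{linear}
\liminf_{t\to\infty}\frac{A(t)}t>0 .
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{linear} holds, then $1+t\le C(1+A(t))$ for some $C$ and all $t\ge0$. Hence $A$ is sufficient, by Proposition \ref{P:suff}.

Assume that \eqref{linear} fails. For every integer $m\ge1$, choose $t_m\ge4m$ such that $A(2t_m)\le t_m/m$. Divide $[m,m+1]$ into $2m$ equal intervals. In each of them, call the final subinterval of length $1/t_m$ \emph{steep}, and call the rest \emph{flat}. Each flat interval has length at least $1/(4m)$.

Define continuous functions $h,g:\R\to\R$ as follows. For $t\le1$, let $h(t)=0$ and $g(t)=t$. On the flat intervals, $h$ equals $0$ and $1$ alternately, and $g'=1$. On the steep intervals in $[m,m+1]$, $h$ is affine, with $|h'|=t_m$, and $g'=t_m/m$. Then $g(m+1)-g(m)\le3$, and
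\[
\ph(x)=\big(x_1+h(x_n),x_2,\dots,x_{n-1},g(x_n)\big)
\]
is a locally bi-Lipschitz homeomorphism. If $x_n$ lies in a steep interval of $[m,m+1]$, then $|D\ph(x)|\le2t_m$ and $J_\ph(x)=t_m/m\ge1$. Elsewhere, $D\ph$ is the identity matrix. Thus \eqref{Acond} holds.

Fix $U\in C_c^\infty(\rn)$ with $U=1$ in $[0,\frac12]^{n-1}\times[0,3]$ and $U=0$ in $\{X_1\ge1\}$. Set $u_m(X)=U(X_1,\dots,X_{n-1},X_n-g(m))$. Consider the slabs $[0,\frac12]^{n-1}\times I$, where $I$ runs over the flat intervals of $[m,m+1]$. On these slabs, $u_m\circ\ph$ equals $1$ and $0$ alternately. The slabs where it equals $1$ have total measure at least $2^{-n-1}$. For each point $x$ in one of them, the next slab contains a set of measure $\gtrsim m^{-n}$ within distance $\lesssim1/m$ from $x$. Therefore $[u_m\circ\ph]_{s,p}^p\gtrsim m^q$, whereas $[u_m]_{s,p}=[U]_{s,p}$. Hence $\ph$ is not admissible.
\end{proof}

\end{document}
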